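\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\Rad{\mathrm{Rad}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Hyp{\mathfrak{B}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\AH{A^{\mathrm H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}

\begin{document}
\title[Henselian Pairs with Optimal Degree Bounds]
{Constructive Theory of Henselian Pairs\\ with Optimal Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

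\begin{abstract}
We prove constructively, with no locality or discreteness hypothesis, that
finite algebras over a Henselian pair lift idempotents and are Henselian, and
that the multivariate Hensel Lemma holds. For each statement we find the exact
degree up to which Hensel's Lemma in one variable is needed. Zariski's Main
Theorem is not used.
\end{abstract}
\maketitle

\noindent Key words: Henselian pair, lifting of idempotents, multivariate
Hensel Lemma, Bezoutian, constructive mathematics

\medskip\noindent MSC 2020: 13J15, 13B40, 03F65

\section{Introduction}

We work in Bishop's constructive mathematics, as in \cite{MRR,LQ}. No test is
assumed for equality, for invertibility or for membership in an ideal.
Classical logic is used only for the counterexamples of Section~\ref{secopt}.

Alonso, Lombardi and Perdry \cite{ALP}, building on \cite{LM}, gave a
constructive treatment of Henselian local rings. They define these rings by the
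lifting of simple roots of monic polynomials. Their two main theorems concern a
Henselian local ring $A$ \emph{with a discrete residue field}: finite
commutative $A$-algebras lift idempotents, and finite local $A$-algebras are
Henselian \cite[Theorems 5.9 and 5.11]{ALP}.

They left open the multivariate Hensel Lemma. Alonso, Coquand and Lombardi
\cite[Theorem 4.4]{ACL} then showed that, over a residually discrete local
ring, a Hensel system can be replaced by a single Hensel polynomial. Their
proof goes through a constructive form of Zariski's Main Theorem, and their
statement does not bound the degree of the polynomial. Coquand's recent proof
of the local structure theorem for \'etale algebras \cite{Coq} rests on the
same tool. A proof avoiding it is given in \cite{ALN} for ultrametric fields.

In classical mathematics the qualitative statements are known for all Henselian
pairs $(A,I)$; see \cite{Ray,Gab,Stacks}, and \cite{Azu} for noncommutative
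algebras over local rings. Hensel's Lemma restricted to polynomials of bounded
degree has been considered for valued fields \cite{PZ,FJ}, where it is compared
with the uniqueness of extensions of the valuation by means of factorial
bounds.

\medskip
Here we treat arbitrary pairs and we compute the exact cost of each theorem.
Call $(A,I)$ \emph{$d$-Henselian} if Hensel's Lemma holds for monic polynomials
of degree at most $d$. For $n\geq1$ put
\[
\delta(n)=\max\left(2,\binom{n}{\lfloor (n-1)/2\rfloor}\right),\qquad
\mu(n,d)=\begin{cases} d^n & \text{if } d\geq 3,\\
\max\bigl(2,4^{\lfloor (n-1)/2\rfloor}\bigr) & \text{if } d=2.\end{cases}
\]
The sequence $\delta$ is nondecreasing; it begins with $2,2,3,4,10,15,35,56$.
Let $B$ be an $A$-algebra generated by $n$ elements as a module. We prove the
following.
\begin{enumerate}
\item If $(A,I)$ is $\delta(n)$-Henselian, the idempotents of $B/IB$ lift to
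$B$. The algebra need not be commutative (Theorem~\ref{thidem}).
\item If $(A,I)$ is $\mu(n,d)$-Henselian and $B$ is commutative, then $(B,IB)$
is $d$-Henselian (Theorem~\ref{thfinite}).
\item A Hensel system of degrees $d_1,\dots,d_n$ is equivalent to one Hensel
polynomial of degree $d_1\cdots d_n$. So it has a solution if $(A,I)$ is
$(d_1\cdots d_n)$-Henselian (Corollary~\ref{corbezout}).
\item For $n\geq2$ none of these bounds can be lowered, even for discrete
valuation rings (Theorem~\ref{thopt}).
\end{enumerate}
Statement (3) comes from a result which is exact for each individual system: a
Hensel system is equivalent to a Hensel polynomial of degree $N$ if and only if
some Zariski neighbourhood of its residual zero has at most $N$ points in every
geometric fibre (Theorem~\ref{thsystem}). To our knowledge this criterion, the
bounds and their optimality are new in classical mathematics too. The bounds
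concern degrees; we make no claim about running times.

The paper is organized as follows. Section~\ref{secpairs} gathers basic facts.
In Section~\ref{secuda} we lift families of conjugate idempotents, refining a
computation of \cite{ALP,LM}. Section~\ref{secsys} deals with Hensel systems,
and Section~\ref{secfin} with finite algebras. In Section~\ref{sechens} we
describe the Henselization of a pair and prove that the bounds are optimal.

\section{Pairs and Henselian pairs}\label{secpairs}

Rings and algebras are commutative unless the contrary is stated. Degrees of
polynomials are formal degrees.

\subsection{Radicals and idempotents}

A \emph{pair} $(A,I)$ is a ring $A$ with an ideal $I$ contained in the Jacobson
radical $\Rad(A)$, that is, $1+I\subseteq A^\times$. A \emph{pair over $(A,I)$}
is a pair $(A',I')$ where $A'$ is an $A$-algebra and $IA'\subseteq I'$. A
\emph{basic system} is a finite family of pairwise orthogonal idempotents with
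sum~$1$.

\begin{lemma}\label{CH}
Let $B$ be an $A$-algebra, possibly noncommutative, generated by $n$ elements
as a module, and let $\fa$ be an ideal of $A$. Every element of $\fa B$ is a
root of a monic polynomial of degree $n$ congruent to $T^n$ modulo $\fa$. If
$(A,I)$ is a pair and $B$ is commutative, $(B,IB)$ is a pair.
\end{lemma}

\begin{proof}
The first claim is the Cayley--Hamilton theorem \cite[Lemma 3.1]{ALP} for left
multiplication. If $c\in IB$ and $q$ is the polynomial obtained with $\fa=I$,
then $1-c$ divides the unit $q(1)$.
\end{proof}

Let $\theta_k\in\Z[T]$ be the $k$-th iterate of $3T^2-2T^3$. Induction on $k$
gives
\begin{equation}\label{newton}
\begin{gathered}
\theta_k-T\in\gen{T^2-T},\qquad
\theta_k^2-\theta_k\in\gen{T^2-T}^{2^k},\\
\theta_k(1-T)=1-\theta_k(T).
\end{gathered}
\end{equation}

\subsection{Hensel's Lemma in bounded degree}

\begin{defi}
Let $(A,I)$ be a pair. A \emph{Hensel polynomial} is a monic $h\in A[T]$ of
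positive degree with $h(0)\in I$ and $h'(0)\in A^\times$. The pair is
\emph{$d$-Henselian} if every Hensel polynomial of degree $\leq d$ has a root
in $I$, and \emph{Henselian} if this holds for all $d$. A monic polynomial of
degree $N\geq 1$ is \emph{special} if it is congruent to $T^{N-1}(T-1)$
modulo~$I$.
\end{defi}

For a local ring and $I=\Rad(A)$, ``Henselian'' has the meaning of \cite{ALP}.
For a valuation ring, ``$d$-Henselian'' is the ``$d_\leq$-henselian'' of
\cite{FJ}. Items (1) and (3) below are bounded forms of observations of
Gabber~\cite{Gab}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A pair $(A,I)$ is $d$-Henselian if and only if every special polynomial
of degree $\leq d$ has a root in $1+I$.
\end{enumerate}
If this holds, the following are $d$-Henselian pairs:
\begin{enumerate}\setcounter{enumi}{1}
\item every quotient of $A$, with the image of $I$;
\item $(A',\fc)$, where $A\subseteq A'$ and $\fc$ is an ideal of $A'$ contained
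in $I$;
\item $(A,\sqrt I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(1)} If $g$ is special, $g(1+T)$ is a Hensel polynomial. Conversely let
$h=\sum_{j=0}^Na_jT^j$ be a Hensel polynomial. As in \cite[Lemma 5.3]{ALP}, put
\[
g=T^N-T^{N-1}+\sum\nolimits_{j=2}^N(-1)^ja_ja_0^{j-1}a_1^{-j}T^{N-j}.
\]
Then $g$ is special and $a_0g(T)=T^Nh(-a_0/(a_1T))$. A root $\alpha\in1+I$ of
$g$ gives the root $-a_0/(a_1\alpha)\in I$ of $h$.

\noindent\emph{(2)} A special polynomial over the quotient lifts to a special
polynomial.

\noindent\emph{(3)} We have $1+\fc\subseteq A^\times$. A special polynomial of
degree $N\leq d$ for $(A',\fc)$ lies in $A[T]$ and is special for $(A,I)$. Its
root $\alpha\in1+I$ satisfies $\alpha^{N-1}(\alpha-1)\in\fc$, so
$\alpha\in1+\fc$.

\noindent\emph{(4)} Let $h$ be a Hensel polynomial for $\sqrt I$. After $k$
Newton steps $a\mapsto a-h(a)/h'(a)$ starting from $0$, we have $a\in\sqrt I$
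and $h(a)\in h(0)^{2^k}A$. For large $k$, $h(a+T)$ is a Hensel polynomial
for~$I$.
\end{proof}

\section{Universal decomposition algebra over a Henselian pair}\label{secuda}

\subsection{Lifting conjugate idempotents}

\begin{context}\label{ctx3}
The pair $(A,I)$ is $d$-Henselian. A finite group $G$ acts on an $A$-algebra
$R$ by $A$-automorphisms. The algebra $D$ is a quotient of $R$ which contains
$A$, satisfies $ID\cap A=I$, and in which the image of $R^G$ is $A$.
\end{context}

Let $\Omega$ be a finite $G$-set. A family $(y_\omega)_{\omega\in\Omega}$ in
$D$ is \emph{equivariant} if it is the image of a family $(Y_\omega)$ in $R$
with $\sigma Y_\omega=Y_{\sigma\omega}$ for all $\sigma\in G$. We say that
$\Omega$ has \emph{width $\leq d$} if there is a chain of surjective $G$-maps
$\Omega=\Omega_s\to\dots\to\Omega_0=\{*\}$ all of whose fibres have at most $d$
elements.

\begin{proposition}[context \ref{ctx3}]\label{conj}
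Assume that $\Omega$ has width $\leq d$. An equivariant family $(y_\omega)$
which is a basic system modulo $ID$ is congruent modulo $ID$ to an equivariant
basic system $(\pi_\omega)$ of $D$.
\end{proposition}

\begin{proof}
We use induction on $s$. For $s=0$ take $\pi_*=1$. For $s=1$ the formula below
is the one in \cite[Proposition 5.6]{ALP}.

For $b\in\Omega_{s-1}$, let $\Omega(b)\subseteq\Omega$ be the fibre over $b$,
let $n_b$ be its cardinality, and put $y_b=\sum_{\omega\in\Omega(b)}y_\omega$.
By induction $(y_b)$ lifts to an equivariant basic system $(\pi_b)$. The monic
polynomial
\[
\chi(T)=\sum_b\pi_b\,T^{d-n_b}\prod_{\omega\in\Omega(b)}(T-y_\omega)
\]
is the image of an element of $R^G[T]$, so it lies in $A[T]$. Modulo $ID$ it
equals $\sum_by_b(T^d-y_bT^{d-1})=T^d-T^{d-1}$. So it is special. It has a root
$\alpha\in1+I$, and $\chi'(\alpha)\in1+I$. For $\omega\in\Omega(b)$ put
\[
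\pi_\omega=\chi'(\alpha)^{-1}\alpha^{d-n_b}\,\pi_b
\prod_{\omega'\in\Omega(b),\ \omega'\neq\omega}(\alpha-y_{\omega'}).
\]
This family is equivariant, and
$\pi_\omega\equiv y_b\prod_{\omega'\neq\omega}(1-y_{\omega'})\equiv y_\omega$.

From $\pi_b\chi(\alpha)=0$ we get
$\pi_b\prod_{\omega\in\Omega(b)}(\alpha-y_\omega)=0$. Hence the $\pi_\omega$
are pairwise orthogonal. The same equality, used in the expansion of
$\pi_b\chi'(\alpha)$, gives $\sum_{\omega\in\Omega(b)}\pi_\omega=\pi_b$. So the
$\pi_\omega$ have sum $1$, and they are idempotents.
\end{proof}

The symmetric group $\Sym_m$ acts on $\F_2^m=\{0,1\}^m$ by permuting the
coordinates. Adding the translations, we get an action of
$\Hyp_m=\F_2^m\rtimes\Sym_m$. Let $U_0\subseteq\F_2^m$ be the subgroup of
vectors with sum zero, and $U_1$ the subgroup of constant vectors.

\begin{lemma}\label{width}
The set $\F_2^m$ has width $\leq\delta(m)$ under $\Sym_m$, and width
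$\leq\mu(m,2)$ under $\Hyp_m$.
\end{lemma}

\begin{proof}
For $\Sym_m$, map a vector to its weight (number of nonzero coordinates)
$r\in\{0,\dots,m\}$. The target has trivial action, so it has width $\leq2$.
The fibres have $\binom mr$ elements, which is at most $\delta(m)$ unless
$m=2r$. If $m=2r$, we first identify each vector of weight $r$ with its
complement. The large fibre is then replaced by fibres of sizes $2$ and
$\frac12\binom{2r}r\leq\binom{2r}{r-1}$.

For $\Hyp_m$, take successive quotients by the $\Sym_m$-stable subgroups
$0\subseteq U_0\cap U_1\subseteq U_0\subseteq\F_2^m$. The middle index is
$4^{\lfloor(m-1)/2\rfloor}$ and the other two are at most $2$.
\end{proof}

\subsection{Two applications}

Let $P\in A[T]$ be monic of degree $m\geq1$, and $C=A[x]=A[T]/\gen P$. The
universal decomposition algebra $D_A(P)=A[x_1,\dots,x_m]$ is the quotient of
$A[X_1,\dots,X_m]$ by the relations $P=\prod(T-X_i)$. We identify $x$ with
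$x_1$. Then $D_A(P)$ is free over $C$, and over $A$, with bases containing $1$
\cite[Section III-4]{LQ}. Symmetric polynomials have their image in $A$.
Polynomials symmetric in $X_2,\dots,X_m$ have their image in $C$, because
$\prod_{i\geq2}(T-x_i)=P/(T-x)$ lies in $C[T]$.

\begin{proposition}\label{free}
If $(A,I)$ is $\delta(m)$-Henselian, every idempotent of $C/IC$ lifts to an
idempotent of $C$.
\end{proposition}

\begin{proof}
Let $u\in A[T]$ with $u(x)^2-u(x)\in IC$. Take $R=A[X_1,\dots,X_m]$,
$G=\Sym_m$ and $D=D_A(P)$. Each $u(x_i)$ is idempotent modulo $ID$. So
\[
y_\omega=\prod_{\omega_i=1}u(x_i)\prod_{\omega_i=0}(1-u(x_i)),\qquad
\omega\in\F_2^m,
\]
is an equivariant family and a basic system modulo $ID$. Lift it by
Proposition~\ref{conj} and Lemma~\ref{width}. The idempotent
$\sum_{\omega_1=1}\pi_\omega$ is the image of a polynomial symmetric in
$X_2,\dots,X_m$, so it lies in $C$. It is congruent to
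$\sum_{\omega_1=1}y_\omega=u(x)$ modulo $ID\cap C=IC$.
\end{proof}

\begin{proposition}\label{quadratic}
If $(A,I)$ is $\mu(m,2)$-Henselian and $P\equiv T^m$ modulo $I$, then $Z^2-Z+x$
has a root in the ideal $\fa=IC+xC$.
\end{proposition}

\begin{proof}
Let $G=\Hyp_m$ act on $R=A[Z_1,\dots,Z_m]$ by permutations and by the
substitutions $Z_i\mapsto1-Z_i$. Over any ring, a polynomial in $Z$ is uniquely
written $p+qZ$ with $p,q$ polynomials in $Z-Z^2$. The substitution sends it to
$(p+q)-qZ$, so it is fixed if and only if $q=0$. Hence $R^G$ consists of the
symmetric polynomials in the $Z_i-Z_i^2$. Put
\[
D=D_A(P)[Z_1,\dots,Z_m]/\gen{Z_i^2-Z_i+x_i:1\leq i\leq m}=A[z_1,\dots,z_m].
\]
It is free over $C[z_1]=C\oplus Cz_1$ with a basis containing $1$, and we are
in context~\ref{ctx3}.

Take $2^k\geq m$. Since $x_i^m\in ID$, each $\theta_k(z_i)$ is idempotent
modulo $ID$. Define $y_\omega$ as in the previous proof, with $\theta_k(z_i)$
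in place of $u(x_i)$. This family is equivariant by \eqref{newton}, so it lifts
to $(\pi_\omega)$. The idempotent $e=\sum_{\omega_1=1}\pi_\omega$ is the image
of a polynomial fixed by $\Hyp_{m-1}$ acting on $Z_2,\dots,Z_m$. So
$e=p+qz_1$ with $p,q\in C$.

We have $e\equiv\theta_k(z_1)$ modulo $I$ and $\theta_k(z_1)\equiv z_1$ modulo
$x$. Thus $p\in\fa$ and $q\in1+\fa\subseteq C^\times$. The equation $e^2=e$
gives $2p+q=1$ and $q^2x=p^2-p$. For $\zeta=-p/q\in\fa$ we obtain
$q^2(\zeta^2-\zeta+x)=p(2p+q-1)=0$.
\end{proof}

\section{Hensel systems}\label{secsys}

\begin{context}\label{ctx4}
In this section $(A,I)$ is an arbitrary pair, $X=(X_1,\dots,X_n)$, and
$f=(f_1,\dots,f_n)$ is a \emph{Hensel system} in $A[X]$. This means that the
$f_i(0)$ lie in $I$ and that the Jacobian determinant $J$ satisfies
$J(0)\in A^\times$. We put $A[x]=A[X]/\gen f$.
\end{context}

\subsection{Preliminaries}

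Write $f_i(X)-f_i(Y)=\sum_jf_{ij}(X,Y)(X_j-Y_j)$, and let
$\Delta(X,Y)=\det(f_{ij})$ be the Bezoutian (see \cite{SS}). We have
$\Delta(X,X)=J(X)$. By Cramer's rule, for every $g\in A[X]$,
\begin{equation}\label{bez}
\Delta(X,Y)\,\bigl(g(X)-g(Y)\bigr)\in\gen{f_i(X)-f_i(Y):1\leq i\leq n}.
\end{equation}

A \emph{Hensel zero} of $f$ in a pair $(A',I')$ over $(A,I)$ is a zero with
coordinates in $I'$. There is at most one: if $\xi,\eta$ are two, the unit
$\Delta(\xi,\eta)$ annihilates $\xi-\eta$.

Let $A_f$ be the localization of $A[x]$ at the elements $s(x)$ with
$s(0)\in A^\times$. Let $I_f$ be the ideal of fractions $p(x)/s(x)$ with
$p(0)\in I$. Then $(A_f,I_f)$ is a pair and $A_f/I_f=A/I$. There is an
$A$-morphism of pairs $(A_f,I_f)\to(A',I')$ exactly when $f$ has a Hensel zero
in $(A',I')$, and it is unique.

Two Hensel systems $f,g$, in any numbers of variables, are \emph{equivalent} if
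they have Hensel zeros in the same pairs over $(A,I)$. This amounts to an
isomorphism $(A_f,I_f)\cong(A_g,I_g)$ over $A$.

\begin{defi}
Let $E$ be a finitely generated $A$-algebra. For $z\in E$ and $0\leq k\leq N$,
let $z^{(k)}\in E^{\otimes(N+1)}$ be the copy of $z$ in the $k$-th factor. Let
$\fd_{kl}$ be the ideal generated by the $z^{(k)}-z^{(l)}$. We say that $E$
\emph{has at most $N$ points} if $\prod_{k<l}\fd_{kl}$ is nilpotent.
\end{defi}

It is enough to let $z$ run through generators of $E$, and the property passes
to every $E[1/z]$. Classically, it says that there are at most $N$
$A$-morphisms from $E$ to any field over $A$.

\subsection{A substitute for evaluation at the zero}

Let $W_r\subseteq A[X]$ be the $A$-module spanned by the $gf_i$ with
$\deg g\leq r$. The system need not have a zero in $A$. Nevertheless there is a
linear form which imitates evaluation at such a zero in bounded degree.

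We use the Artin--Rees lemma in the following form. Let $\Lambda$ be a
polynomial ring over $\Z$ in finitely many variables, $\fa$ a finitely
generated ideal, and $L\subseteq\Lambda^p$ a finitely generated submodule. Then
$L\cap\fa^{k+1}\Lambda^p\subseteq\fa L$ for some $k$. For a constructive proof
see \cite[Sections VIII.1 and VIII.2]{MRR}.

\begin{lemma}[context \ref{ctx4}]\label{form}
For every $r$ there is an $A$-linear form $\lambda:A[X]\to A$ which vanishes on
$W_r$ and satisfies $\lambda(g)\equiv g(0)$ modulo $I$ for all~$g$.
\end{lemma}

\begin{proof}
Multiplying $f$ by the inverse of its Jacobian matrix at $0$ does not change
$W_r$. So we may assume $f_i=X_i-a_i-q_i(X)$, where $a_i\in I$ and $q_i$ has no
term of degree $<2$. By specialization it suffices to construct $\lambda$ when
the $a_i$ and the coefficients of the $q_i$ are the variables of a polynomial
ring $\Lambda$ over $\Z$, with $\fa=\gen{a_1,\dots,a_n}$ in place of $I$.

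Define $\xi_0=0$ and $\xi_{k+1}=a+q(\xi_k)$ in $\Lambda^n$. By induction,
$\xi_k$ has its coordinates in $\fa$, and $f(\xi_k)=\xi_k-\xi_{k+1}$ has its
coordinates in $\fa^{k+1}$.

Let $V$ be the module of polynomials of degree $\leq r+\max\deg f_i$. Let
$g_1,\dots,g_p\in V$ span $W_r$, and define $\Psi:V^*\to\Lambda^p$ by
$\Psi(\ell)=(\ell(g_j))_j$. Choose $k$ by the Artin--Rees lemma for
$L=\Psi(V^*)$, and let $\ell$ be evaluation at $\xi_k$. Then
$\Psi(\ell)\in L\cap\fa^{k+1}\Lambda^p$, so $\Psi(\ell)=\Psi(\ell')$ with
$\ell'\in\fa V^*$. Take $\lambda=\ell-\ell'$ on $V$, and $\lambda=0$ on the
monomials of higher degree.
\end{proof}

\subsection{Reduction to one polynomial}

When $A[x]$ is finite and free, it is classical to read the zeros of $f$ on the
eigenvectors of a multiplication matrix. In general there is no such matrix. We
build a replacement from $\Delta$ and $\lambda$.

\begin{theorem}[context \ref{ctx4}]\label{thsystem}
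For $N\geq1$ the following are equivalent.
\begin{enumerate}
\item There is $s\in A[X]$ with $s(0)\in A^\times$ such that $A[x][1/s(x)]$ has
at most $N$ points.
\item The system $f$ is equivalent to a Hensel polynomial of degree $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(2) $\Rightarrow$ (1).} Let $A_h\cong A_f$ with $h$ monic of degree $N$,
and let $y\in A_f$ be the Hensel root of $h$. There are $q,p_i\in A[T]$ with
$q(y)$ invertible and $q(y)x_i=p_i(y)$. These finitely many relations, and
$h(y)=0$, already hold in some $E=A[x][1/s(x)]$. In $E^{\otimes(N+1)}$ we then
have $\fd_{kl}=\gen{y^{(k)}-y^{(l)}}$. The product of these ideals is generated
by the Vandermonde determinant of $y^{(0)},\dots,y^{(N)}$, which is zero
because $h(y)=0$.

\smallskip\noindent
\emph{(1) $\Rightarrow$ (2).} Add a variable $X_{n+1}$ and the equation
$(1+X_{n+1})sJ=s(0)J(0)$. We get an equivalent Hensel system, with algebra
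$A[x][1/(sJ)(x)]$ and Jacobian $sJ^2$. We may also multiply $f_1$ by a unit.
So we assume that $E=A[x]$ has at most $N$ points, that $J(x)\in E^\times$, and
that $J(0)=1$.

\smallskip\noindent
\emph{Step 1: alternants vanish.} We claim that, for all
$g_0,\dots,g_N\in A[X]$,
\begin{equation}\label{alt}
\det\bigl(g_a(X^{(k)})\bigr)_{0\leq a,k\leq N}\in
\gen{f(X^{(0)}),\dots,f(X^{(N)})},
\end{equation}
where the $X^{(k)}$ are $N+1$ copies of $X$. We compute in $E^{\otimes(N+1)}$.
The element $\Delta_{kl}=\Delta(x^{(k)},x^{(l)})$ annihilates $\fd_{kl}$ by
\eqref{bez}. It is congruent to the unit $J(x^{(k)})$ modulo $\fd_{kl}$. So
each $\fd_{kl}$ becomes the unit ideal in the quotient by all the
$\Delta_{kl}$, $k<l$. Their product is nilpotent, so this quotient is trivial.
Thus the $\Delta_{kl}$ generate the unit ideal. The determinant lies in every
$\fd_{kl}$, hence it is annihilated by every $\Delta_{kl}$, and it is zero.

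\smallskip\noindent
\emph{Step 2: the matrix.} Let $\nu\geq N$ bound the degrees of $\Delta$ and of
the $f_i$. Let $u_1=1,u_2,\dots,u_M$ be the monomials of degree $\leq\nu$; note
that $M>N$. Write $\Delta(X,Y)=\sum_ju_j(X)v_j(Y)$.

Consider the relations \eqref{bez} for the monomials $g$ of degree
$\leq\nu+1$, and the relations \eqref{alt} with the $g_a$ taken among the
$u_j$. Write each as an explicit combination of the displayed generators, and
let $r$ bound the degrees of the finitely many polynomial coefficients that
occur. By Lemma~\ref{form}, choose $\lambda$ vanishing on $W_{r+\nu+1}$. Put
\[
b=\sum\nolimits_j\lambda(v_j)\,u_j\in A[X],\qquad
H=\bigl(\lambda(u_iv_j)\bigr)_{i,j}\in A^{M\times M}.
\]
Applying $\lambda$ to \eqref{bez} with respect to the variables $Y$, we get
\begin{equation}\label{mult}
b\,g\equiv\sum\nolimits_j\lambda(gv_j)\,u_j\pmod{W_r}
\qquad\text{if }\deg g\leq\nu+1 .
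\end{equation}
In particular $b\,u_i\equiv\sum_jH_{ij}u_j$ modulo $W_r$.

\smallskip\noindent
\emph{Step 3: the polynomial.} The minor of $H$ with rows $i_0,\dots,i_N$ and
columns $j_0,\dots,j_N$ equals
\[
\lambda^{\otimes(N+1)}\Bigl(\det\bigl(u_{i_a}(X^{(k)})\bigr)_{a,k}\,
\prod\nolimits_kv_{j_k}(X^{(k)})\Bigr).
\]
By \eqref{alt} the argument is a sum of pure tensors, each having a factor in
$W_{r+\nu}$. So all minors of order $N+1$ vanish. Therefore
$\det(T-H)=T^{M-N}h(T)$ with $h$ monic of degree $N$.

Modulo $I$ we have $H_{ij}\equiv u_i(0)v_j(0)$. So the rows of index $i\geq2$
vanish modulo $I$, and $H_{11}\equiv\Delta(0,0)=1$. Hence $h$ is special. We
show that $f$ is equivalent to the Hensel polynomial $h(1+T)$. Let $(A',I')$ be
a pair over $(A,I)$.

\smallskip\noindent
\emph{Step 4: from a zero to a root.} Let $\xi$ be a Hensel zero of $f$ in
$A'$. By \eqref{mult}, the matrix $b(\xi)-H$ annihilates the vector
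$(u_j(\xi))_j$, whose first coordinate is $1$. So $\det(b(\xi)-H)=0$. Moreover
$b(\xi)\equiv\lambda(v_1)\equiv1$ modulo $I'$. Hence $h(b(\xi))=0$.

\smallskip\noindent
\emph{Step 5: from a root to a zero.} Let $\alpha\in1+I'$ be a root of $h$.
Modulo $I'$, the last $M-1$ rows of $\alpha-H$ are those of the identity
matrix. So the last $M-1$ equations of $(\alpha-H)w=0$ have a unique solution
$w$ with $w_1=1$, and $w_j\in I'$ for $j\geq2$. The first equation holds too:
its left side is the Schur complement, a unit multiple of $\det(\alpha-H)=0$.
Thus $\ker(\alpha-H)=A'w$.

Define an $A$-linear map $\varphi:A[X]\to A'$ by
\[
\varphi(g)=\alpha^{-1}\sum\nolimits_j\lambda(gv_j)\,w_j .
\]
It vanishes on $W_{r+1}$, and $\varphi(u_i)=w_i$. Put $\xi_k=\varphi(X_k)$;
this is one of the $w_j$ with $j\geq 2$, so it lies in $I'$. Applying $\varphi$
to \eqref{mult} gives $\varphi(bg)=\alpha\varphi(g)$ for $\deg g\leq\nu+1$.
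Since $X_kW_r\subseteq W_{r+1}$, we deduce
\[
\alpha\,\varphi(X_ku_i)=\varphi(X_k\,b\,u_i)
=\sum\nolimits_jH_{ij}\,\varphi(X_ku_j).
\]
So the vector $(\varphi(X_ku_i))_i$ lies in $A'w$. Its first coordinate is
$\xi_k$, whence $\varphi(X_ku_i)=\xi_k\varphi(u_i)$. By induction on the
degree, $\varphi(g)=g(\xi)$ whenever $\deg g\leq\nu$. In particular
$f_i(\xi)=\varphi(f_i)=0$.
\end{proof}

\subsection{The B\'ezout bound}

A zero is \emph{simple} if the Jacobian is invertible there. The next lemma is
classical. We recall a constructive proof by counting dimensions; compare
\cite{Woo}.

\begin{lemma}\label{bezineq}
Over a discrete field, $n$ polynomials $f_i$ in $n$ variables with
$\deg f_i\leq d_i$ and $d_i\geq1$ have at most $N=d_1\cdots d_n$ simple common
zeros.
\end{lemma}

\begin{proof}
Assume that $\xi_0,\dots,\xi_N$ are distinct simple zeros. Choose polynomials
$p_k$, of degrees $\leq c$ say, with $p_k(\xi_k)=1$ and $p_k(\xi_l)=0$ for
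$l\neq k$.

The products $p_kf_1^{\beta_1}\cdots f_n^{\beta_n}$ are linearly independent.
Indeed, in a nontrivial relation $\sum p_kQ_k(f)=0$, choose $k$ such that $Q_k$
has the least order $o$ at the origin. The $f_i$ have independent linear parts
at $\xi_k$. So the $k$-th term has order exactly $o$ at $\xi_k$, while the
other terms have larger order. This is absurd.

The map $\gamma\mapsto(\lfloor\gamma_i/d_i\rfloor)_i$ on exponents has fibres
of size $N$. So at least $\frac1N\binom{t+n}n$ exponents $\beta$ satisfy
$\sum d_i\beta_i\leq t$. Hence $(N+1)\binom{t+n}n\leq N\binom{t+c+n}n$ for all
$t$, which fails for large $t$.
\end{proof}

\begin{coro}[context \ref{ctx4}, multivariate Hensel Lemma]\label{corbezout}
Let $\deg f_i\leq d_i$ with $d_i\geq1$, and $N=d_1\cdots d_n$. Then $f$ is
equivalent to a Hensel polynomial of degree $N$. If $(A,I)$ is $N$-Henselian,
$f$ has a unique zero with coordinates in $I$.
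\end{coro}

\begin{proof}
By Theorem~\ref{thsystem} it is enough to show that $E=A[x][1/J(x)]$ has at
most $N$ points. This property is preserved by base change. So we may take for
$A$ the polynomial ring over $\Z$ in the coefficients of the $f_i$.

The formal Nullstellensatz \cite[Section III-9]{LQ} says that an element of a
finitely presented $\Z$-algebra is nilpotent if every morphism to a discrete
field sends it to $0$. A morphism from $E^{\otimes(N+1)}$ to a discrete field
is a system together with $N+1$ simple zeros. Two of them coincide by
Lemma~\ref{bezineq}, so some $\fd_{kl}$ is sent to $0$. Hence the finitely
generated ideal $\prod\fd_{kl}$ is nilpotent.
\end{proof}

\section{Finite algebras over Henselian pairs}\label{secfin}

\subsection{A glueing lemma}

A finite algebra need not be free, and we have no residue field in which to
compute a gcd. Instead we cut the base into pieces over which the algebra is
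free. The next lemma glues the pieces with no increase of the degree.

\begin{lemma}\label{glue}
Let $(A,I)$ be $\delta(n)$-Henselian, $B$ a finite $A$-algebra and $a\in A$.
Assume that $B[1/a]$ is free of rank $m\leq n$ over $A[1/a]$. If $e\in B$ and
$e^2-e\in aIB$, then $e+aIB$ contains an idempotent.
\end{lemma}

\begin{proof}
Assume first that $A\subseteq A[1/a]$ and $B\subseteq B[1/a]$. The case $m=0$
is trivial. Let $P\in A[1/a][T]$ be the characteristic polynomial of
multiplication by $e$ on $B[1/a]$. If $g\in A[T]$ and $g(e)=0$, then $T-e$
divides $g$. Taking determinants, we see that $P$ divides $g^m$.

In particular $P$ divides a monic polynomial of $A[T]$. Its roots in its
universal decomposition algebra are then integral over $A$, and so are its
coefficients. The latter generate a finite $A$-algebra $A'\subseteq A[1/a]$.
Choose $l$ with $a^lA'\subseteq A$, and put $\fc=a^{l+1}IA'$. This ideal of
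$A'$ is contained in $aI$. By Lemma~\ref{basic}~(3), the pair $(A',\fc)$ is
$\delta(n)$-Henselian.

Let $C=A'[x]=A'[T]/\gen P$. By Lemma~\ref{CH} we have $q(e^2-e)=0$ for some
monic $q\in A[T]$ congruent to a power of $T$ modulo $aI$. So $P$ divides
$q(T^2-T)^m$, and it does so in $A'[T]$ because it is monic. Hence $x^2-x$ is
nilpotent modulo $aIC$, and therefore modulo $\fc C$. For large $k$,
$\theta_k(x)$ is idempotent modulo $\fc C$. By Proposition~\ref{free} there is
an idempotent in $\theta_k(x)+\fc C$. The morphism $C\to B[1/a]$, $x\mapsto e$,
sends $\fc C=\sum_i\fc x^i$ into $aIB$. So we get an idempotent in
$\theta_k(e)+aIB=e+aIB$.

In the general case, apply this to the images of $A$ and $B$ in $A[1/a]$ and
$B[1/a]$, using Lemma~\ref{basic}~(2). We find $e_1\in e+aIB$ such that
$c=e_1^2-e_1$ is annihilated by a power of $a$. Since $c\in aIB$, it is
nilpotent. For large $k$, $\theta_k(e_1)$ is an idempotent in
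$e_1+cB\subseteq e+aIB$.
\end{proof}

\subsection{Fundamental theorems}

\begin{theorem}\label{thidem}
Let $(A,I)$ be a $\delta(n)$-Henselian pair. Let $B$ be an $A$-algebra,
possibly noncommutative, generated by $n$ elements as a module. For every
$e\in B$ with $e^2-e\in IB$ there is an idempotent $e'\in A[e]$ with
$e'-e\in IB$.
\end{theorem}

\begin{proof}
Lemma~\ref{CH}, with $\fa=A$ and with $\fa=I$, gives monic polynomials $F,q$ of
degree $n$ such that $F(e)=0$, $q(e^2-e)=0$ and $q\equiv T^n$ modulo $I$. Put
\[
B_0=A[x]=A[T]/\gen{F,\ q(T^2-T)}.
\]
It maps onto $A[e]$. If $2^k\geq n$, then $\theta_k(x)$ is idempotent modulo
$IB_0$, and $\theta_k(e)\equiv e$ modulo $IB$. So it suffices to prove that
$B_0$ lifts idempotents modulo $IB_0$.

As a module, $B_0$ is the cokernel of an $n\times n$ matrix $\Phi$, that of
multiplication by $q(T^2-T)$ on $A[T]/\gen F$. List all the minors of $\Phi$ as
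$a_1,\dots,a_s$, by nonincreasing order, ending with the empty minor $a_s=1$.
Put $A_j=A/\gen{a_1,\dots,a_j}$ and $B_j=B_0\otimes_AA_j$. Each $(A_j,IA_j)$ is
$\delta(n)$-Henselian. We show by descending induction that $B_j$ lifts
idempotents modulo $IB_j$. The ring $B_s$ is trivial.

Assume the claim for $B_j=B_{j-1}/a_jB_{j-1}$, and let $r$ be the order of the
minor $a_j$. Over $A_{j-1}[1/a_j]$ this minor is invertible and all minors of
order $r+1$ vanish. Row and column operations then bring $\Phi$ to the form
$\mathrm{diag}(\mathrm{Id}_r,0)$. So $B_{j-1}[1/a_j]$ is free of rank $n-r$.

Let $u\in B_{j-1}$ be idempotent modulo $IB_{j-1}$. By the induction
hypothesis, after changing $u$ modulo $IB_{j-1}$, we have
$u^2-u\in a_jB_{j-1}\cap IB_{j-1}$. By \eqref{newton}, the element
$v=\theta_1(u)$ is congruent to $u$ modulo $IB_{j-1}$ and satisfies
$v^2-v\in a_jIB_{j-1}$. Lemma~\ref{glue} applied to $v$ gives the required
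idempotent.
\end{proof}

\begin{coro}\label{corfact}
Let $(A,I)$ be $\delta(n)$-Henselian. Let $F,g_0,h_0\in A[T]$ be monic of
degrees $n,r,n-r$. Assume that, modulo $I$, we have $F=g_0h_0$ and
$\gen{g_0,h_0}=\gen1$. Then $F=gh$ with $g,h$ monic and congruent to $g_0,h_0$.
\end{coro}

\begin{proof}
Let $C=A[x]=A[T]/\gen F$. Then $C/IC$ is the product of $(A/I)[T]/\gen{g_0}$
and $(A/I)[T]/\gen{h_0}$. Lift $(1,0)$ to an idempotent $e$. The $ex^i$ ($i<r$)
and the $(1-e)x^j$ ($j<n-r$) form a basis modulo $I$, hence a basis of $C$. In
this basis multiplication by $x$ is block diagonal. Take for $g,h$ the
characteristic polynomials of the two blocks.
\end{proof}

\begin{theorem}\label{thfinite}
Let $d\geq2$, let $(A,I)$ be a $\mu(n,d)$-Henselian pair, and let $B$ be an
$A$-algebra generated by $n$ elements as a module. Then $(B,IB)$ and
$(B,\sqrt{IB})$ are $d$-Henselian pairs.
\end{theorem}

\begin{proof}
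By Lemma~\ref{CH}, $(B,IB)$ is a pair. By Lemma~\ref{basic}~(4) it is enough to
treat this pair.

Let $d\geq3$, and let $b_1,\dots,b_n$ generate $B$. A Hensel polynomial of
degree $\leq d$ over $B$ is a unit multiple of
$g=c_0+T+c_2T^2+\dots+c_dT^d$, where $c_0=\sum a_ib_i$ with $a_i\in I$.
Expanding, we can write $g(\sum X_ib_i)=\sum f_i(X)b_i$, where
$f_i\in A[X]$ is the sum of $a_i+X_i$ and of terms of degrees $2$ to $d$. By
Corollary~\ref{corbezout} the system $f$ has a Hensel zero $\xi$ in $A$. Then
$\sum\xi_ib_i\in IB$ is a root of $g$.

Let $d=2$. A special quadratic polynomial over $B$ can be written
$T^2-\beta T+\beta^2c$ with $\beta\in1+IB$ and $c\in IB$. By Lemma~\ref{CH},
$c$ is a root of a monic $P\equiv T^n$ modulo $I$. Applying
Proposition~\ref{quadratic} and then the morphism $x\mapsto c$, we get
$\zeta\in IB$ with $\zeta^2-\zeta+c=0$. The required root is $\beta(1-\zeta)$.
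\end{proof}

\begin{coro}
If $(A,I)$ is Henselian and $B$ is integral over $A$, then $(B,IB)$ is a
Henselian pair and the idempotents of $B/IB$ lift to $B$.
\end{coro}

\begin{proof}
An element of $1+IB$, a special polynomial or a residual idempotent already
lives, as such, in a finite subalgebra.
\end{proof}

\noindent\emph{Remark.} If $A$ is local and residually discrete, $I=\Rad(A)$
and $B$ is finite, then $\Rad(B)=\sqrt{IB}$ \cite[Proposition 3.8]{ALP}. So
Theorems \ref{thidem} and~\ref{thfinite} contain
\cite[Theorems 5.9 and 5.11]{ALP}. Without residual discreteness, one cannot
constructively replace $\sqrt{IB}$ by $\Rad(B)$, even when $A$ and $B$ are
local.

Indeed, let $a\in\R$. Let $K\subseteq\R$ be the ring of the $p(a)/q(a)$ with
$p,q\in\Q[T]$ and $q(a)\in\R^\times$. It is local with zero radical, hence
Henselian. Put $\fa=\{c\in K: c=0\text{ or }a\in\R^\times\}$ and
$B=K\oplus(K/\fa)z$ with $z^2=az$. For $c\in K$, either $1-ca$ is invertible,
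and then so is $1-cz$, or $a$ is invertible, and then $z=0$. So $z\in\Rad(B)$
and $B$ is local. A root of $T^2+T+z$ in $\Rad(B)$ has the form $cz$ with
$ac^2+c+1\in\fa$. Write $c=p(a)/q(a)$. Then $a$ is invertible, or $a$ is a root
of $Tp^2+pq+q^2$. This polynomial is nonzero, since $1-4T$ is not a square in
$\Q(T)$. An algebraic real number is zero or invertible. So the stronger
statement would imply the limited principle of omniscience.

\section{Henselization and optimality of the bounds}\label{sechens}

\subsection{The Henselization}

Section~\ref{secsys} shows that the construction of \cite[Theorem 6.4]{ALP}
works for every pair, and that it needs no iteration.

\begin{proposition}
Let $(A,I)$ be a pair. The $A_h$, for $h$ a Hensel polynomial over $A$, form a
filtered system. Its limit $\AH$ is flat over $A$, satisfies $\AH/I\AH=A/I$,
and is local if $A$ is. The pair $(\AH,I\AH)$ is Henselian and has a unique
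$A$-morphism to every Henselian pair over $(A,I)$.
\end{proposition}

\begin{proof}
Between two pairs $(A_f,I_f)$ there is at most one $A$-morphism, and two Hensel
systems can be juxtaposed in disjoint variables. So the $A_f$ form a filtered
system. Each is isomorphic to some $A_h$ by Corollary~\ref{corbezout}.

The ring $A_h$ is a localization of a free algebra, so it is flat. In it
$h(0)$ is a unit multiple of $x$, so $I_h=IA_h$. These facts, the equality
$A_h/I_h=A/I$ and the universal property pass to the limit. Locality can be
tested modulo $I\AH\subseteq\Rad(\AH)$.

Finally, a special polynomial over $\AH$ comes from a special polynomial $g$
over some $A_f$. Clearing denominators in $g(1+T)$ gives an equation which,
together with $f$, is a Hensel system over $A$. So $g$ has a root in $1+I\AH$.
\end{proof}

\subsection{Optimality}\label{secopt}

We now use classical mathematics. We stop the Henselization of $k[t]_{\gen t}$
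at a given degree; related constructions appear in \cite{PZ,FJ}.

Let $k$ be a field of characteristic $0$ and $m\geq1$. Call a subfield
$K\subseteq k((t))$ \emph{accessible} if it is reached from $k(t)$ by a finite
tower of extensions of degrees $\leq m$. A compositum of two accessible fields
is accessible, so the union of all of them is a field. Its intersection
$V_m(k)$ with $k[[t]]$ is a discrete valuation ring, with uniformizer $t$ and
residue field $k$. It is $m$-Henselian, because the root in $tk[[t]]$ of a
Hensel polynomial of degree $\leq m$ generates an extension of degree $\leq m$.

Let $L/k(t)$ be a finite Galois extension inside an algebraic closure of
$k((t))$. Put $G=\Gal(L/k(t))$, $G_K=\Gal(LK/K)\subseteq G$ and
$\Gamma=G_{k((t))}$. For $K\subseteq K'$ we have $[G_K:G_{K'}]\leq[K':K]$.
Hence for every accessible $K$ there is a chain
\begin{equation}\label{chain}
G=G_0\supseteq G_1\supseteq\dots\supseteq G_s=G_K\supseteq\Gamma,\qquad
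[G_{j-1}:G_j]\leq m .
\end{equation}

\begin{theorem}\label{thopt}
In each of the following cases there is an $m$-Henselian discrete valuation
ring $(V,tV)$ with the stated property.
\begin{enumerate}
\item $n\geq2$ and $m=\delta(n)-1$. For some monic $F$ of degree $n$, the
algebra $V[T]/\gen F$ does not lift idempotents modulo $t$, and a coprime
residual factorization of $F$ does not lift.
\item $n\geq1$, $d\geq2$ and $m=\mu(n,d)-1$. Some local $V$-algebra $B$, free
of rank $n$ and with maximal ideal $tB$, is not $d$-Henselian.
\item $N=d_1\cdots d_n\geq2$ and $m=N-1$. Some Hensel system of degrees
$d_1,\dots,d_n$ over $V$ has no Hensel zero in $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $V=V_m(k)$ for a suitable $k$. Each time, $L$ is generated by the lifts
to $k_1[[t]]$ of some simple residual zeros, where $k_1/k$ is finite Galois. So
$\Gamma$ permutes the lifts as $\Gal(k_1/k)$ permutes the residual zeros.

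\smallskip\noindent
\emph{(1)} Put $r=\max(1,\lfloor(n-1)/2\rfloor)$. The subgroup
$\Sym_r\times\Sym_{n-r}$ of $\Sym_n$ is maximal, since $n=2$ or $r<n/2$. Its
index is $\delta(n)$. Let $k$ be its fixed field in the rational function field
$\Q(z_1,\dots,z_n)$. Put $F=\prod(T-z_i)-t$, and let $L$ be its splitting
field. Then $\Gamma=\Sym_r\times\Sym_{n-r}$. As $F$ is irreducible over $k(t)$,
the group $G$ is transitive, so $G=\Sym_n$.

By \eqref{chain}, $G_K=\Sym_n$ for every accessible $K$. Hence $F$ is
irreducible over the fraction field of $V$, and $V[T]/\gen F$ is a domain. But
modulo $t$, $F$ is the product of the coprime polynomials
$\prod_{i\leq r}(T-z_i)$ and $\prod_{i>r}(T-z_i)$ of $k[T]$.

\smallskip\noindent
\emph{(2)} Take indeterminates $c_i$ and $z_{ij}$, for $1\leq i\leq n$ and
$1\leq j\leq d-1$. The group $\Sym_{d-1}^n\rtimes\Sym_n$ permutes them, acting
on the $c_i$ through $\Sym_n$. Let $k$ be its fixed field in $\Q(c,z)$. Put
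\[
g_i=T\prod\nolimits_j(T-z_{ij})-tc_i,\qquad B=V[c_1]=V\otimes_kk(c_1).
\]
The algebra $B$ is free of rank $n$, and local with maximal ideal $tB$. The
field $k(c_1)$ is the fixed field of the stabilizer of the index $1$. So $g_1$
is a Hensel polynomial over $B$.

Let $y_{i0},\dots,y_{i,d-1}$ be the roots of $g_i$, with residues
$0,z_{i1},\dots,z_{i,d-1}$. The element $t$ and the $nd$ non-leading
coefficients of the $g_i$ are algebraically independent over $\Q$. Hence so are
$t$ and the $y_{ij}$, and $k(t)$ is the fixed field of $\Sym_d^n\rtimes\Sym_n$
in $L=\Q(t,y)$. Thus $G=\Sym_d^n\rtimes\Sym_n$. The subgroup
$\Gamma=\Sym_{d-1}^n\rtimes\Sym_n$ is the stabilizer of the set
$\{y_{10},\dots,y_{n0}\}$.

Assume that $B$ is $d$-Henselian. Then $y_{10}=p(c_1)$ with $p\in K[T]$ and $K$
accessible. Applying $\Gamma$ we get $y_{i0}=p(c_i)$ for all $i$. Since $G_K$
permutes the $c_i$, it follows that $G_K=\Gamma$. Each group in \eqref{chain}
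has the form $U\rtimes\Sym_n$, where $\Sym_{d-1}^n\subseteq U\subseteq\Sym_d^n$
and $U$ is stable under $\Sym_n$.

Let $d\geq3$. If some $\sigma\in U$ has $\sigma_i\notin\Sym_{d-1}$, then
conjugation by $\sigma$ shows that $U$ contains the stabilizers of two distinct
points in the $i$-th factor $\Sym_d$. These generate that factor, so
$U=\Sym_d^n$. Hence $\Gamma$ is maximal in $G$. Its index is $d^n>m$, which
contradicts \eqref{chain}.

Let $d=2$. If $n\leq2$, then $m=1$, which contradicts $G\neq\Gamma$. Let
$n\geq3$. If $U\subseteq\F_2^n$ contains a nonconstant vector, adding its image
under a suitable transposition gives a vector of weight $2$. So either
$U\supseteq U_0$ or $U\subseteq U_1$. Some step of \eqref{chain} passes from
the first kind to the second. Its index is at least
$[U_0:U_0\cap U_1]=\mu(n,2)>m$, again a contradiction.

\smallskip\noindent
\emph{(3)} Let $p_i$ be the polynomial of degree $d_i$ without constant term
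whose coefficients $c$ are indeterminates. Take further indeterminates
$e_1,\dots,e_n$, and put $k=\Q(c,e)$ and $f_i=p_i-te_i$. This is a Hensel
system over $V$.

The specialization $c=c_0$ given by $p_i=X_i(X_i-1)\cdots(X_i-d_i+1)$ has $N$
simple zeros, and they lift to $\Q[[c-c_0]]$. So by Lemma~\ref{bezineq}, $p$
has exactly $N$ simple zeros over $\bar k$. The origin is one of them. The
variety $\{(c,\xi):\xi\neq0,\ p(\xi)=0\}$ is a vector bundle over
$\mathbb A^n\setminus\{0\}$. It is irreducible and has the dimension of the
space of the $c$, so its generic fibre over that space is a single point.
Hence the nonzero zeros of $p$ are conjugate over $\Q(c)$, and so over $k$.

Likewise $\{(c,e,t,\xi):t\neq0,\ f(\xi)=0\}$ is irreducible, as we see by
solving for $e$, and it has the dimension of the space of the $(c,e,t)$. So all
the zeros of $f$ are conjugate over $k(t)$. They include the lifts of the $N$
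simple zeros of $p$. They are therefore all simple, and there are no others.

Let $L$ be generated by their coordinates. Then $G$ is transitive on these $N$
zeros, while $\Gamma$ fixes the Hensel zero $\xi$ and is transitive on the
other $N-1$. A group between $\Gamma$ and $G$ is thus transitive or fixes
$\xi$. A step from the first kind to the second has index at least $N>m$. By
\eqref{chain}, $G_K$ is transitive for every accessible $K$. Hence
$\xi\notin V^n$.
\end{proof}

\small
\begin{thebibliography}{MRR}

\bibitem[ACL]{ACL} M.~E. Alonso, T. Coquand, H. Lombardi. Revisiting Zariski
Main Theorem from a constructive point of view. \emph{J. Algebra} 406 (2014),
46--68.

\bibitem[ALN]{ALN} M.~E. Alonso, H. Lombardi, S. Neuwirth. Multivariate Hensel
Lemma for ultrametric fields. arXiv:2301.06546.

\bibitem[ALP]{ALP} M.~E. Alonso Garc\'{\i}a, H. Lombardi, H. Perdry. Elementary
constructive theory of Henselian local rings. \emph{Math. Log. Q.} 54 (2008),
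253--271. Numbering as in arXiv:2202.06595.

\bibitem[Azu]{Azu} G. Azumaya. On maximally central algebras. \emph{Nagoya
Math. J.} 2 (1951), 119--150.

\bibitem[Coq]{Coq} T. Coquand. Local structure of \'etale algebras.
arXiv:2601.04143.

\bibitem[FJ]{FJ} A. Fehm, F. Jahnke. On the quantifier complexity of definable
canonical henselian valuations. \emph{Math. Log. Q.} 61 (2015), 347--361.

\bibitem[Gab]{Gab} O. Gabber. $K$-theory of Henselian local rings and Henselian
pairs. \emph{Contemp. Math.} 126 (1992), 59--70.

\bibitem[LM]{LM} J.-P. Lafon, J. Marot. \emph{Alg\`ebre locale}. Hermann, 2002.

\bibitem[LQ]{LQ} H. Lombardi, C. Quitt\'e. \emph{Commutative Algebra:
Constructive Methods}. Springer, 2015.

\bibitem[MRR]{MRR} R. Mines, F. Richman, W. Ruitenburg. \emph{A Course in
Constructive Algebra}. Springer, 1988.

\bibitem[PZ]{PZ} A. Prestel, M. Ziegler. Model theoretic methods in the theory
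of topological fields. \emph{J. Reine Angew. Math.} 299/300 (1978), 318--341.

\bibitem[Ray]{Ray} M. Raynaud. \emph{Anneaux locaux hens\'eliens}. Lecture
Notes in Math. 169, Springer, 1970.

\bibitem[SS]{SS} G. Scheja, U. Storch. \"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten. \emph{J. Reine Angew. Math.} 278/279 (1975),
174--190.

\bibitem[Sta]{Stacks} \emph{The Stacks Project}, Section 09XD, Henselian pairs.

\bibitem[Woo]{Woo} T.~D. Wooley. A note on simultaneous congruences. \emph{J.
Number Theory} 58 (1996), 288--297.

\end{thebibliography}

\tableofcontents

\end{document}
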